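\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\tcbset{arc=0mm,colframe=white,colback=black!7!white}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Upper bounds on coarsening rates for thin films:\\ Superlinear Mobilities and Navier Slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
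\noindent Our purpose is to bound the rate at which droplets coarsen in the one-dimensional thin-film equation with a disjoining pressure and mobility $h^n$. The droplet spacing is predicted to grow like $t^{2/5}$ and the energy density to decay like $t^{-1/5}$. For $n=1$ it is known that, on average in time, the energy cannot decay faster. We prove this for $1<n<2$ and, up to one logarithm, for the Navier-slip mobility $n=2$. The bound is uniform in the system size and needs no assumption on the shape of the film. We combine the dissipation of energy with the balance of horizontal forces, which restricts the migration of droplets.
\end{abstract}

\section{Introduction}
A thin liquid film on a substrate that it wets only partially tends to break up into droplets. These remain connected by a much thinner layer, the precursor. The standard description of this process is the thin-film equation \cite{ODB}, a degenerate equation of Cahn--Hilliard type for the film height $h$. Its mobility $h^n$ records the friction at the substrate. The exponent $n=3$ corresponds to no slip, $n=2$ to a flow dominated by Navier slip \cite{MWW}, and $n=1$ to Darcy flow.

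Once the droplets have formed, they \emph{coarsen}: their number decreases while their size grows. Glasner and Witelski \cite{GW03,GW05} predicted that on a one-dimensional substrate the typical spacing grows like $t^{2/5}$. The dependence of the dynamics on the mobility was examined in \cite{Gl,GORS}, and slipping films were studied in \cite{Ki,KW}. These works rest on a formal reduction to ordinary differential equations for the sizes and positions of the droplets. Rigorous coarsening bounds for reduced models can be found in \cite{Dai,HNV}.

For partial differential equations, Kohn and Otto \cite{KO} introduced a method that bounds the coarsening rate from above in a time-averaged sense. It uses only the gradient flow structure. Otto, Rump and Slep\v{c}ev \cite{ORS} carried it out for the thin-film equation with $n=1$, which is a gradient flow in the Wasserstein metric, and obtained the predicted exponent. To our knowledge, no bound with this exponent has been proved for any $n>1$.

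A heuristic computation shows where the difficulty lies. Droplets with spacing $\ell$ have mass of order $\ell$, and their height, width and energy are of order $\ell^{1/2}$. Moving the mass $\ell$ through the precursor over the distance $\ell$ in time $t$ dissipates the energy $\ell^3/t$. Equating this with $\ell^{1/2}$ gives $\ell\sim t^{2/5}$. A rigid translation of the droplet dissipates only $\ell^{2+(3-n)/2}/t$, which would allow $\ell\sim t^{2/(6-n)}$. For $n>1$ the energy balance is therefore compatible with faster coarsening, for instance with $t^{1/2}$ under Navier slip. One has to show that solutions do not take this cheaper route.

Our goal is to prove the \emph{upper bound with the exponent $2/5$ for $1<n\le2$}, with the loss of a logarithm at $n=2$. The additional ingredient is that the total friction force on an isolated group of droplets nearly vanishes. For a single droplet near equilibrium, this is the solvability condition from which the migration velocity is derived in \cite{GW03,GORS}. We turn it into an estimate for arbitrary solutions, in which droplets may form, collapse and collide. The range $n>2$, which includes the no-slip case, is not covered.

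Sections 2 and 3 describe the model and its solutions, and Section 4 contains the results. Sections 5--8 establish a local estimate for the transport of mass. In Section 9 we deduce the coarsening bound from it.

\section{Mathematical Model}
The energy of the film has a capillary and an intermolecular part. For a film of period $\Lambda$, the energy per unit length is
\begin{equation}\label{eq:E}
E(t)=\frac1\Lambda\int_0^\Lambda\Big(\frac12h_x^2+U(h)\Big)\dx .
\end{equation}
With the flux $J$ and the pressure $\mu$, the evolution reads as follows.
\begin{tcolorbox}
\begin{equation}\label{eq:model}
h_t+J_x=0,\qquad J=-h^n\mu_x,\qquad \mu=-h_{xx}+U'(h).
\end{equation}
\end{tcolorbox}
\noindent The period $\Lambda>0$ is arbitrary, and no constant below depends on it.

\subsection{Assumptions}
We choose units in which the precursor thickness and the slope at the edge of a large droplet both equal one.
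\begin{Assumptions}\label{ass}
The exponent satisfies $1<n\le2$, and $U\in C^\infty(0,\infty)$ has the following properties.
\begin{itemize}
\item $U(1)=0$, $U''(1)>0$, and $(h-1)U'(h)>0$ for $h\ne1$.
\item $U(h)\to\frac12$ as $h\to\infty$, and $|U''(h)|\le Ch^{-4}$ for $h\ge1$.
\end{itemize}
\end{Assumptions}
It follows that $0\le U'\le Ch^{-3}$ and $0\le\frac12-U\le Ch^{-2}$ for $h\ge1$. The usual van der Waals potentials with short-range repulsion,
\begin{equation}\label{eq:example}
U(h)=\frac12+\frac{2h^{-\alpha}-\alpha h^{-2}}{2(\alpha-2)},\qquad\alpha>2,
\end{equation}
are admissible. The Lennard-Jones case is $\alpha=8$. We fix $\kappa\in(0,\frac12)$ and $\omega>0$ with $U''\ge\omega^2$ on $[1-\kappa,1+\kappa]$, and we abbreviate
\[
\nu=\frac{n-1}2\in\Big(0,\frac12\Big],\qquad k=\frac{1+\nu}{\nu}.
\]

\section{Positive solution}
\begin{Definition}
A positive solution on $[0,T]$ is a smooth function $h:\R\times[0,T]\to(0,\infty)$ that is $\Lambda$-periodic in $x$ and satisfies \eqref{eq:model}. Its mean height and its initial mixing length are
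\[
\bar h=\frac1\Lambda\int_0^\Lambda h\dx,\qquad
L_0=\min\Big\{\frac1\Lambda\int_0^\Lambda|M|\dx\ :\ M_x=h(\cdot,0)-\bar h\Big\}.
\]
\end{Definition}
For the potentials \eqref{eq:example}, smooth positive initial data generate positive solutions for all times, because the energy bound keeps $h$ away from zero; see \cite{BF,BGW}. The proofs below do not use this fact.

\begin{Lemma}
For a positive solution, $\bar h$ is constant in time and
\begin{equation}\label{eq:diss}
-E'(t)=\frac1\Lambda\int_0^\Lambda h^{-n}J^2\dx .
\end{equation}
The stress $\Sigma=\frac12h_x^2+h\mu-U(h)$ satisfies
\begin{equation}\label{eq:stress}
\Sigma_x=h\mu_x=-h^{1-n}J,\qquad
2h^{3/2}\big(\sqrt h\big)_{xx}=hh_{xx}-\tfrac12h_x^2=hU'(h)-U(h)-\Sigma .
\end{equation}
\end{Lemma}
\begin{proof}
Testing \eqref{eq:model} with $1$ and with $\mu$ gives the first two statements. The identities \eqref{eq:stress} follow from the definition of $\mu$.
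\end{proof}

\section{Main Results}
Since $E^{-2}$ measures the spacing of the droplets, an upper bound on the coarsening rate is a lower bound on $E$.

\begin{tcolorbox}
\begin{Theorem}\label{thm:main}
Let Assumptions \ref{ass} hold, let $\bar h>1$ and let $\frac{n+1}{3-n}<\theta<5$. There are constants $c,C>0$, depending only on $n,U,\bar h,\theta$, with the following property. If $h$ is a positive solution on $[0,T]$ with mean height $\bar h$ and $T\ge C(1+L_0)^{5/2}$, then
\[
\Big(\frac1T\int_0^TE(t)^\theta\dt\Big)^{1/\theta}\ge
\begin{cases}
c\,T^{-1/5}&\text{if }1<n<2,\\[2pt]
c\,T^{-1/5}(\log T)^{-1}&\text{if }n=2.
\end{cases}
\]
\end{Theorem}
\end{tcolorbox}

\begin{Remark}\hfill
\begin{itemize}
\item The initial datum enters only through $\bar h$ and $L_0$. Its energy may be large, and it need not consist of droplets.
\item The power $T^{-1/5}$ cannot be improved in this statement. A periodic array of droplets with spacing $\ell$ has $L_0\le C\ell$ and $E(0)\le C\ell^{-1/2}$, and it is admissible when $\ell$ is a small multiple of $T^{2/5}$.
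\item We do not know whether the logarithm at $n=2$ can be removed.
\end{itemize}
\end{Remark}

The theorem follows from an estimate in a single window $\Omega=(-4\ell,4\ell)$. For $V\subset\Omega$ let $D(V,t)=\int_Vh^{-n}J^2\dx$ be the dissipation in $V$. We write $D(t)=D(\Omega,t)$ and put
\[
z(t)=\ell\,D(t)^{1/2},\qquad w(t)=\frac1\ell\,\big|\{x\in\Omega:h(x,t)>1+\kappa\}\big|,\qquad\tau=\ell^{(3-\nu)/2}.
\]
Let $\tilde z(t)=\big(\frac1\tau\int_t^{t+\tau}z^2\big)^{1/2}$ for $t\le T-\tau$, and $\tilde z(t)=0$ otherwise. Finally, let $\lambda=1$ if $n<2$ and $\lambda=\log\ell$ if $n=2$.

\begin{tcolorbox}
\begin{Theorem}\label{thm:local}
Let Assumptions \ref{ass} hold, let $A\ge2$ and let $\frac{n+1}4<p\le\frac45$. There are constants $\ell_0,C$, depending only on $n,U,A,p$, with the following property. Let $\ell\ge\ell_0$ and let $h$ be a positive solution with
\begin{equation}\label{eq:mass}
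\int_\Omega h(x,t)\dx\le A\ell\qquad\text{for all }t\in[0,T].
\end{equation}
Then for every $\xi\in C^1_c(-\ell,\ell)$ with $|\xi|+\ell|\xi_x|\le1$ and every $t_1\in[0,T]$,
\begin{equation}\label{eq:local}
\frac1{\ell^2}\Big|\int_0^{t_1}\!\!\int\xi J\dx\dt\Big|
\le\frac C{\ell^{1/2}}+\frac C{\ell^{5/2}}\int_0^T\!\Big[\lambda\big(1+z^{2p}+\tilde z^{2p}\big)+w(\log\ell)^k\Big]\dt .
\end{equation}
\end{Theorem}
\end{tcolorbox}

In Section 5 we show that a film with small dissipation consists of almost parabolic, almost symmetric droplets. In Section 6 the force balance is used to subtract from the flux in each droplet the part that belongs to a translation. What remains describes changes of shape. We follow the droplets over a time step of length $\tau$ in Section 7, and we prove in Section 8 that these changes of shape transport little mass in total.

Throughout Sections 5--8 the hypotheses of Theorem \ref{thm:local} are in force and $\ell$ is large. We write $f\lesssim g$ for $f\le Cg$ with $C=C(n,U,A,p)$, and $f\approx g$ if also $g\lesssim f$. We set
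\[
d=(\ell D)^{1/2}=\ell^{-1/2}z,\qquad\rho=1+z .
\]

\section{Decomposition into Droplets}
In this section and the next one the time is fixed and omitted from the notation. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_V|fJ|\le\Big(\int_Vh^nf^2\Big)^{1/2}D(V)^{1/2},\qquad
\int_V|\mu_x|\le\Big(\int_Vh^{-n}\Big)^{1/2}D(V)^{1/2}.
\end{equation}
Together with \eqref{eq:mass}, \eqref{eq:stress} and $h^{2-n}\le1+h$, this implies
\begin{equation}\label{eq:crude}
\int_{\Omega\cap\{h\le R\}}|J|\lesssim R^\nu d\quad\text{for all }R>0,\qquad\osc_\Omega\Sigma\lesssim d .
\end{equation}

\subsection{Height and precursor}
\begin{Lemma}\label{lem:height}
We have $\Sigma\le C(1+d)$ in $\Omega$. If $|x|\le3\ell$ and $h(x)\ge R\ge2$, then $h\ge R/2$ on an interval of length $\min\{\ell,cR(1+d)^{-1/2}\}$ with endpoint $x$. Moreover,
\begin{equation}\label{eq:height}
h\lesssim\ell^{1/2}+z\qquad\text{on }[-3\ell,3\ell].
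\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{eq:mass} there is a point of $[-\ell,\ell]$ with $h\le A/2$. Hence $h+Ax^2/\ell^2$ has an interior minimum in $\Omega$. At that point $h\le2A$, $|h_x|\lesssim1$ and $h_{xx}\ge-2A/\ell^2$. Since $hU'-U$ is bounded above, \eqref{eq:stress} gives $\Sigma\le C$ there. The first claim now follows from \eqref{eq:crude}.

By \eqref{eq:stress} we obtain $hh_{xx}\ge-C(1+d)$ wherever $h\ge1$. Move from $x$ in a direction in which the derivative of $h$ at $x$ is nonnegative. As long as $h\ge h(x)/2$, the value of $h$ at distance $y\le\ell$ is at least $h(x)-C(1+d)y^2/h(x)$. This proves the second claim. With $R=h(x)$ and \eqref{eq:mass} it yields $h(x)^2\lesssim\ell(1+d)^{1/2}$, which implies \eqref{eq:height}.
\end{proof}

\begin{Lemma}\label{lem:gap}
Let $b_0\in[1-\kappa,1+\kappa]$, and let $G$ be an interval on which $|h-1|\le\kappa$ and $|\mu-U'(b_0)|\le\delta$. Then $|h-b_0|\lesssim e^{-\omega\dist(x,\partial G)}+\delta$ on $G$. If $|G|\ge2$, then also $|h_x|\lesssim e^{-\omega|G|/2}+\delta$ at the midpoint of $G$.
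\end{Lemma}
\begin{proof}
Write $G=(x_-,x_+)$. The function $v=h-b_0$ satisfies $|v_{xx}-c(x)v|\le\delta$ with $\omega^2\le c(x)\le C$. By the maximum principle,
\[
|v|\le2\kappa e^{-\omega(x-x_-)}+2\kappa e^{-\omega(x_+-x)}+\delta/\omega^2 .
\]
Within distance one of the midpoint this bounds $v$ and $v_{xx}$, and therefore $v_x$.
\end{proof}

\subsection{Shape of the droplets}
Let $K_0$ be a large constant, which is fixed in the next proof. We call a time \emph{regular} if $d\le1/K_0$ and $\max_{[-2\ell,2\ell]}h\ge K_0$. By \eqref{eq:height},
\begin{equation}\label{eq:irregular}
h\lesssim\rho\quad\text{on }[-2\ell,2\ell]\quad\text{at every time that is not regular.}
\end{equation}
At a regular time, a \emph{droplet} is a component of $\{h>1+\kappa\}$ that meets $[-2\ell,2\ell]$.

\begin{Lemma}\label{lem:shape}
At a regular time, $h>1-\kappa$ and $|h_x|\lesssim1$ on $[-2\ell,2\ell]$, and $\mu$ takes its values there in $U'((1-\kappa,1+\kappa))$. On each droplet $I$, the function $h$ has a unique maximum point $X=X_I$. The height $H=H_I=h(X)$ satisfies $10\le H\lesssim\ell^{1/2}$ and $|I|\approx H$. With
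\[
P_I(x)=H-\frac{(x-X)^2}{4H}
\]
we have
\begin{gather}
\int_Ih^{-n}\dx\lesssim1,\qquad |h_x|\le2\quad\text{and}\quad|2H\mu-1|\lesssim H^{-1}+d\quad\text{on }I,\label{eq:pressure}\\
|h-P_I|\lesssim\rho\quad\text{on }I,\label{eq:parabola}\\
|h(X+y)-h(X-y)|\lesssim\ell^{-\nu/2}z\quad\text{whenever }X\pm y\in I.\label{eq:symmetry}
\end{gather}
\end{Lemma}
\begin{proof}
The constants in this proof do not depend on $K_0$. By Lemma \ref{lem:height} we have $\Sigma\le C$ in $\Omega$ and $h\lesssim\ell^{1/2}$ on $[-3\ell,3\ell]$.

\emph{Step 1: the pressure is small.} By \eqref{eq:mass}, every subinterval of $\Omega$ of length $\ell/2$ contains a point with $h\le2A$. Hence $h$ has a local maximum at some $X_0\in[-\frac52\ell,\frac52\ell]$, with value $H_0\ge K_0$. There $\mu\ge U'(H_0)>0$ and $H_0\mu=\Sigma+U(H_0)\le C$. Let $V$ be the component of $\Omega\cap\{h>1-\kappa\}$ that contains $X_0$. By \eqref{eq:CS} we have $\osc_V\mu\lesssim d$, so $|\mu|\lesssim1/K_0$ on $V$.

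Suppose that $V$ has an endpoint $x_1\in[-3\ell,3\ell]$, say the right one. Then $h=1$ at some point of $V$, and $\Sigma\ge\mu$ there. Thus $\Sigma\ge-C/K_0$ in $\Omega$. For large $K_0$, \eqref{eq:stress} gives $(\sqrt h)_{xx}\le-c$ at all points of $\Omega$ where $h\le1-\kappa$. As $h_x(x_1)\le0$, the function $h$ vanishes within a bounded distance of $x_1$, which is impossible. Hence $[-3\ell,3\ell]\subset V$, and
\[
\bar\mu:=d+\max_{[-3\ell,3\ell]}|\mu|\lesssim1/K_0 .
\]

\emph{Step 2: the stress is small.} There is a point of $[-2\ell,2\ell]$ with $h=A$. Consequently $\Sigma\ge-U(A)-C\bar\mu$ in $\Omega$. We use the identities
\begin{equation}\label{eq:ode}
h_{xx}=U'(h)-\mu,\qquad\tfrac12h_x^2=U(h)-h\mu+\Sigma,
\end{equation}
and put $R=(U(2A)-U(A))/(2\bar\mu)$, which is large. On $[-3\ell,3\ell]$ we obtain $h_{xx}\ge c$ where $1+\kappa\le h\le2A$, and $|h_x|\ge c$ where $2A\le h\le R$. In particular $R<H_0\lesssim\ell^{1/2}$.

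Let $|x|\le2\ell$ and $h(x)>1+\kappa$. Moving uphill from $x$, we reach a point with $h\ge R$ within distance $CR$. By Lemma \ref{lem:height}, the mass within distance $CR$ of $x$ is at least $cR^2$. Now place $\lfloor2\ell/g\rfloor$ disjoint intervals of length $g=c_1R^2$ in $[-\ell,\ell]$. We first take $c_1$ small and then $K_0$ large, so that $CR\le g\le\ell$. If each interval contained a point with $h>1+\kappa$, the mass in $\Omega$ would be at least $c\ell/c_1>A\ell$. Hence $|h-1|\le\kappa$ on one of them. Lemma \ref{lem:gap} with $b_0=1$ gives $|h-1|+|h_x|\lesssim\bar\mu$ at its midpoint. By \eqref{eq:crude} we conclude that
\begin{equation}\label{eq:smallstress}
|\Sigma|\lesssim\bar\mu\qquad\text{in }\Omega .
\end{equation}

\emph{Step 3: proof of \eqref{eq:pressure}.} Let $I$ be a droplet. By Step 2 it contains a point with $h\ge R$ within distance $CR$ of $[-2\ell,2\ell]$. The component of $\{h>R/2\}$ containing this point has length at most $2A\ell/R$. So $I$ contains a local maximum point $X\in[-\frac52\ell,\frac52\ell]$ with $R\le H=h(X)\lesssim\ell^{1/2}$. By \eqref{eq:ode} and \eqref{eq:smallstress},
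\[
2H\mu(X)=2U(H)+O(\bar\mu)=1+O(\bar\mu).
\]
In particular $\bar\mu\le\mu(X)+Cd\lesssim H^{-1}+d$.

Let $I_1$ be the largest interval in $I\cap[-3\ell,3\ell]$ that contains $X$ and on which $|2H\mu-1|\le\frac1{10}$. On $I_1$, \eqref{eq:ode} and \eqref{eq:smallstress} give $|h_x|\le2$ and
\[
h_{xx}\le-\frac1{4H}\ \text{ where }h\ge\frac H2,\qquad
h_x^2\ge2U(h)-\frac{11h}{10H}-C\bar\mu\ge c\ \text{ where }h\le\frac H2 .
\]
Thus $h$ decreases strictly on both sides of $X$ in $I_1$, and $|I_1|\lesssim H$. Since $n>1$, also $\int_{I_1}h^{-n}\lesssim1$. By \eqref{eq:CS} we get $H\osc_{I_1}\mu\lesssim HD^{1/2}\lesssim d$. Hence $|2H\mu-1|\le C\bar\mu<\frac1{10}$ on $I_1$, and therefore $I_1=I$.

This proves \eqref{eq:pressure} and the statements on $X$, $H$ and $|I|$. The bound on $h_x$ outside the droplets follows from \eqref{eq:ode}. We also see that
\begin{equation}\label{eq:flank}
h(x)\approx1+|x-e|\qquad\text{for $x$ between $X$ and an endpoint $e$ of $I$.}
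\end{equation}

\emph{Step 4: proof of \eqref{eq:parabola} and \eqref{eq:symmetry}.} The function $h-P_I$ and its derivative vanish at $X$, and $|(h-P_I)_{xx}|\lesssim h^{-3}+\bar\mu/H$. Taylor's formula and \eqref{eq:flank} give
\[
|h-P_I|\lesssim\int_Ih^{-2}\dx+\bar\mu H\lesssim1+dH\lesssim\rho .
\]
Let $Y=\dist(X,\partial I)$ and $f(y)=h(X+y)-h(X-y)$ for $0\le y\le Y$. Then $f(0)=f'(0)=0$. From \eqref{eq:flank}, \eqref{eq:CS} and the decay of $U''$ we obtain
\[
|f''(y)|\lesssim(1+Y-y)^{-4}|f(y)|+(1+Y-y)^{-\nu}D^{1/2}.
\]
Hence $|f(y)|\lesssim\int_0^y(1+Y-y')^{-3}|f(y')|\dy'+H^{2-\nu}D^{1/2}$. Gronwall's lemma yields $|f|\lesssim H^{2-\nu}D^{1/2}\lesssim\ell^{-\nu/2}z$.
\end{proof}

A droplet has mass comparable to $H_I^2$. The droplets at a regular time therefore satisfy
\begin{equation}\label{eq:sums}
\sum_IH_I^2\lesssim\ell,\qquad\sum_IH_I\lesssim w\ell,\qquad\sum_IH_I\,D(I)^{1/2}\lesssim d .
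\end{equation}

\section{Force Balance}
The friction force on a droplet is $F_I=\int_Ih^{1-n}J\dx$. We define
\begin{equation}\label{eq:S}
S_I=\int_IJ\dx-\beta H_I^{n-1}F_I,\qquad
\beta=\frac{\int_0^1(1-y^2)\dy}{\int_0^1(1-y^2)^{2-n}\dy}.
\end{equation}
With this choice of $\beta$, the quantity $S_I$ vanishes for a rigidly translating parabola. By \eqref{eq:CS},
\begin{equation}\label{eq:Scrude}
\int_I|J|\dx+H_I^{n-1}|F_I|+|S_I|\lesssim H_I^{1+\nu}D(I)^{1/2}.
\end{equation}
The factor $H_I^\nu$ by which this exceeds the last summand in \eqref{eq:sums} is what we have to remove. Put
\[
\Theta=\rho^{1+\nu}\log(1+\rho)+w(\log\ell)^k .
\]

\begin{Lemma}\label{lem:force}
At a regular time,
$\ \big|\int\xi J\dx-\sum_I\xi(X_I)S_I\big|\lesssim\ell^{-1/2}\Theta$.
\end{Lemma}
\begin{proof}
Recall that $d\le\ell^{-1/2}\rho$. The complement of the droplets contributes $O(d)$ by \eqref{eq:crude}. On a droplet, $|\xi-\xi(X_I)|\lesssim H_I/\ell\lesssim1/H_I$, so replacing $\xi$ by $\xi(X_I)$ costs $O(d)$ in total. It remains to bound
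\[
\mathcal F=\sum_I\xi(X_I)H_I^{n-1}F_I .
\]
If $d>1/\log\ell$, then $H_I\lesssim\ell^{1/2}\le z\log\ell\lesssim\rho\log(1+\rho)$, and \eqref{eq:Scrude} and \eqref{eq:sums} suffice. We therefore assume $d\le1/\log\ell$. Any collection of droplets of height at most $\log\ell$ contributes at most
\[
CD^{1/2}\Big((\log\ell)^n\sum_IH_I\Big)^{1/2}\lesssim d\,w^{1/2}\log\ell\lesssim\ell^{-1/2}\Theta ,
\]
by Young's inequality, $w\le8$ and $k\ge2$.

\emph{Step 1: clusters.} Let $B=4\omega^{-1}\log\ell$. Two consecutive droplets are \emph{linked} if their distance is at most $B$, and a \emph{cluster} is a maximal chain of linked droplets. We only need to consider clusters that contain a droplet with height $H>\log\ell$ and centre $X\in[-\ell,\ell]$. Fix one such reference droplet in each of them.

Consider a chain of $m$ linked droplets that starts at the reference droplet and has all its heights in $[H/2,2H]$. Then $m\lesssim\ell/H^2$. As $B\lesssim H$, the chain has length $O(\ell/H)$ and lies in $[-\frac32\ell,\frac32\ell]$. Let $I$ be linked to its last member. The integral of $h^{-n}$ between $X$ and $X_I$ is $O(mB)$, so
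\[
H|\mu(X_I)-\mu(X)|\lesssim H(mBD)^{1/2}\lesssim d(\log\ell)^{1/2}\le d^{1/2}.
\]
Both $2H\mu(X)$ and $2H_I\mu(X_I)$ lie in $[\frac9{10},\frac{11}{10}]$ by Step 3 of the preceding proof. Hence $H_I\approx H$, and \eqref{eq:pressure} gives
\begin{equation}\label{eq:equal}
|H_I/H-1|\lesssim H^{-1}+d^{1/2}.
\end{equation}
For large $\ell$ this implies $H_I\in[H/2,2H]$. By induction, \eqref{eq:equal} holds throughout the cluster, and the cluster has length $O(\ell/H)$. In particular $\xi$ varies by $O(1/H)$ on it.

Since $\nu\le\frac12$ and $d\lesssim z/H$, we have $H^{-1}+d^{1/2}\lesssim(\rho/H)^\nu$. We now replace $\xi(X_I)H_I^{n-1}$ by $\xi(X)H^{n-1}$ in each cluster. By \eqref{eq:Scrude} and \eqref{eq:sums}, this changes $\mathcal F$ by $O(\rho^\nu d)$.

\emph{Step 2: the force on a cluster.} Define $b(x)\in(1-\kappa,1+\kappa)$ by $U'(b)=\mu$, and let
\[
\sigma=\Sigma-b\mu+U(b)=\tfrac12h_x^2-\big[U(h)-U(b)-U'(b)(h-b)\big].
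\]
By \eqref{eq:stress} we have $\sigma_x=-(h-b)h^{-n}J$. Let $G$ run over the gaps inside the cluster and the two intervals of length $B$ adjacent to it. On each $G$ we have $|h-1|\le\kappa$ and $\osc_G\mu\lesssim(BD(G))^{1/2}$. Since $B^2D\le1$, Lemma \ref{lem:gap} gives $\int_G(h-b)^2\lesssim1$. At the midpoints of the two outer intervals it gives
\[
|\sigma|\lesssim e^{-\omega B}+BD(G)\le\ell^{-4}+D(G)^{1/2}.
\]
Integrate $\sigma_x$ between these midpoints. As $\int_Ih^{-n}|J|\lesssim D(I)^{1/2}$, we obtain
\[
\Big|\sum_IF_I\Big|\lesssim\ell^{-4}+\sum_ID(I)^{1/2}+\sum_GD(G)^{1/2},
\]
where the sums extend over the cluster. We multiply by $H^{n-1}\le H$ and sum over the clusters. A cluster of $m$ droplets has $m+1$ intervals $G$, and each point lies in at most two such intervals. By \eqref{eq:sums} and the Cauchy--Schwarz inequality, the result is $O(\ell^{-3}+d)$.
\end{proof}

\section{Persistence of Droplets}
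We fix a time step $\TT=[s,s+\tau]\subset[0,T]$ and put
\[
\zeta=\zeta(s)=1+z(s)+z(s+\tau)+\tilde z(s).
\]
Then $\rho(s)\le\zeta$, $\rho(s+\tau)\le\zeta$, and
\begin{equation}\label{eq:moments}
\int_\TT\rho^{\,q}\dt\le\tau\zeta^q\qquad\text{for }0\le q\le2 .
\end{equation}
For a fixed interval $V\subset\Omega$ let $a(V)=\big(\tau\int_\TT D(V,t)\dt\big)^{1/2}$. Let $I$ be a droplet at some regular time in $\TT$. Its \emph{core} is the interval $I^0=(X_I-\frac14H_I,X_I+\frac14H_I)\subset I$. We define
\[
r_I=\zeta+H_I^{\nu-1}a(I^0),\qquad\hat r_I=\zeta+H_I^{\nu-1}a(I)\ge r_I .
\]
The droplets at one time are disjoint, and they satisfy
\begin{equation}\label{eq:holder}
\sum_Ia(I)^2\le\ell^{1-\nu}\zeta^2,\qquad\sum_IH_I^2\,\hat r_I^{\,2\nu}\lesssim\ell\,\zeta^{2\nu}.
\end{equation}
The first inequality follows from $\tau^2/\ell^2=\ell^{1-\nu}$. For the second we use \eqref{eq:sums} and H\"older's inequality:
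\[
\sum_IH_I^2\big(H_I^{\nu-1}a(I)\big)^{2\nu}
\le\max_IH_I^{2\nu^2}\Big(\sum_IH_I^2\Big)^{1-\nu}\Big(\sum_Ia(I)^2\Big)^\nu
\lesssim\ell^{\nu^2+(1-\nu)+\nu(1-\nu)}\zeta^{2\nu}=\ell\,\zeta^{2\nu}.
\]

\begin{Lemma}\label{lem:persist}
Let $K$ be sufficiently large. Let $I$ be a droplet at a regular time $t_0\in\TT$, with centre $X$ and height $H$. Assume $|X|\le\frac32\ell$ and $r_I+\rho(t_0)\le2H/K$. Then the following statements hold with constants independent of $K$.
\begin{itemize}
\item[(a)] $h(\cdot,t)\lesssim H+\rho(t)$ on $I$ for all $t\in\TT$, and $\int_\TT\int_{I^0}|J|\lesssim H^{1+\nu}a(I^0)$.
\item[(b)] If $t\in\TT$ and $\rho(t)\le H/K$, then $t$ is regular and $I^0$ lies in a droplet $I'$ at time $t$. Put $r'=r_I+\rho(t_0)+\rho(t)$. The centres, heights and endpoints of $I$ and $I'$ differ by $O(r')$, and $|h(\cdot,t)-P_I|\lesssim r'$ on $I\cup I'$.
\end{itemize}
\end{Lemma}
We call $I'$ the \emph{continuation} of $I$ at time $t$.

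\begin{proof}
Let $q(t)=\big|\int_{t_0}^t\int_{I^0}|J|\big|$, and let $\Phi$ be the set of $1$-Lipschitz functions that vanish outside $I^0$. By \eqref{eq:model},
\begin{equation}\label{eq:weak}
\Big|\int\big(h(x,t)-h(x,t_0)\big)\varphi\dx\Big|\le q(t)\qquad\text{for }\varphi\in\Phi .
\end{equation}
Suppose $q(t)\le H^3$. Testing with a tent function shows that $h(\cdot,t)\lesssim H$ somewhere in $I^0$. If $t$ is regular, the Lipschitz bound gives $h(\cdot,t)\lesssim H$ on $I$. Otherwise \eqref{eq:irregular} applies. Thus $h\lesssim H+\rho$ on $I$ as long as $q\le H^3$. During that time \eqref{eq:CS}, \eqref{eq:moments} and $\zeta\le H$ give
\[
q(t)\lesssim H^{1/2}\int_\TT(H+\rho)^{n/2}D(I^0)^{1/2}\dt\lesssim H^{1+\nu}a(I^0)\le H^2r_I\le2H^3/K .
\]
For large $K$, continuity shows that $q\le H^3$ on all of $\TT$. This proves (a).

By \eqref{eq:weak} and \eqref{eq:parabola} we now have
\begin{equation}\label{eq:weakP}
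\Big|\int\big(h(x,t)-P_I\big)\varphi\dx\Big|\lesssim H^2\big(r_I+\rho(t_0)\big)\le2H^3/K\qquad\text{for }\varphi\in\Phi .
\end{equation}
Since $P_I\ge\frac{63}{64}H$ on $I^0$, it follows that $h(\cdot,t)\ge H/2$ somewhere in $I^0$. If $\rho(t)\le H/K$, then $t$ is regular by \eqref{eq:irregular}. Moreover $h(\cdot,t)\ge H/2$ on all of $I^0$. Otherwise the Lipschitz bound would give $h(\cdot,t)-P_I\le-H/4$ on a subinterval of length $cH$, contradicting \eqref{eq:weakP}. Hence $I^0$ lies in a droplet $I'$.

Applying \eqref{eq:parabola} to $I'$, we find $|\int(P_{I'}-P_I)\varphi|\lesssim H^2r'$ for all $\varphi\in\Phi$. All norms on the space of quadratic polynomials are equivalent. After rescaling by $H$, this gives
\[
|P_{I'}-P_I|+H\,|(P_{I'}-P_I)_x|\lesssim r'\qquad\text{for }|x-X|\lesssim H .
\]
As $r'\le3H/K$, the maximum of $P_{I'}$ is attained in $I^0$, and $|H_{I'}-H|\lesssim r'$. The derivative at $X$ gives $|X_{I'}-X|\lesssim r'$. By \eqref{eq:parabola}, the endpoints of $I$ are $X\pm2H+O(r')$, and those of $I'$ are $X_{I'}\pm2H_{I'}+O(r')$. Finally $|h(\cdot,t)-P_I|\lesssim r'$ on $I'$, and the Lipschitz bound extends this to $I\cup I'$.
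\end{proof}

\section{Transport Estimate}
\subsection{Frozen weights}
A droplet $I$ at the initial time $s$ of the step is \emph{slow} if $|X_I|\le\frac32\ell$ and $r_I\le H_I/K$. If $s$ is not regular, there are no slow droplets. Lemma \ref{lem:persist} applies to every slow droplet, because $\rho(s)\le r_I$. To a slow droplet we assign the time-independent weight
\[
\Gamma_I=1-\beta\,(H_I/P_I)^{n-1}\ \text{ on }\{P_I>Nr_I\},\qquad\Gamma_I=0\ \text{ elsewhere}.
\]
Here $N$ is large compared with the constants in Lemma \ref{lem:persist}, and $K$ is large compared with $N$. From now on constants may depend on $N$ and $K$. The weight is supported in $I$, is even about $X_I$, and satisfies
\begin{equation}\label{eq:Gamma}
\int|\Gamma_I|\dx\lesssim\lambda H_I,\qquad\int\Gamma_I^2\dx\lesssim\frac{H_I^2}{r_I},\qquad\Big|\int\Gamma_IP_I\dx\Big|\lesssim H_Ir_I .
\end{equation}
The first two bounds follow from $|\Gamma_I|\lesssim(H_I/P_I)^{n-1}\le H_I/P_I$. For the third, the integral of $(1-\beta(H_I/P_I)^{n-1})P_I$ over $\{P_I>0\}$ vanishes by \eqref{eq:S}. The integrand is $O(H_I)$, and we have removed a set of length $O(r_I)$.

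\begin{Lemma}\label{lem:net}
For every slow droplet,
\[
\Big|\int_\TT\int\Gamma_IJ\dx\dt\Big|\lesssim\lambda\big(H_Ir_I^\nu a(I)+H_I^2\ell^{-\nu/2}\zeta\big).
\]
\end{Lemma}
\begin{proof}
We drop the index $I$, take $X$ as the origin, and put $a=a(I)$ and $\varepsilon=\ell^{-\nu/2}\zeta$. Let $h_0=h(\cdot,s)$ and $h_1=h(\cdot,s+\tau)$. Since $\rho(s+\tau)\le r\le H/K$, the droplet has a continuation $I'$ at time $s+\tau$. Its centre satisfies $|X'|\lesssim r$, and $|h_1-P|\lesssim r$ on $I\cup I'$. Write $\{P>Nr\}=(-Y,Y)$. This interval contains $I^0$. By the choice of $N$, all points within distance $2|X'|$ of it belong to $I\cap I'$.

Let $Q(x)=\int_\TT\big(J(x,t)+J(-x,t)\big)\dt$. By \eqref{eq:model} and the symmetry \eqref{eq:symmetry} at both ends of the step,
\[
Q'(x)=h_0(x)-h_0(-x)+h_1(-x)-h_1(x)=h_1(x+2X')-h_1(x)+O(\varepsilon)
\]
for $|x|<Y$. Hence, with a constant $Q_0$,
\begin{equation}\label{eq:Q}
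Q(x)=Q_0+\int_x^{x+2X'}h_1\dy+O(H\varepsilon)=Q_0+2X'P(x)+O\big(r|X'|+H\varepsilon\big).
\end{equation}
The implied constants here do not depend on $K$.

To bound $X'$, we integrate \eqref{eq:Q} against the function that equals $1$ for $|x|<H/8$ and $-1$ on the rest of $I^0$. This removes $Q_0$, and Lemma \ref{lem:persist}(a) gives
\[
H^2|X'|\lesssim H^{1+\nu}a+Hr|X'|+H^2\varepsilon .
\]
For large $K$ the middle term is absorbed, so $|X'|\lesssim H^{\nu-1}a+\varepsilon$. Since $r\le H$,
\[
r|X'|+H\varepsilon\lesssim\delta:=r^\nu a+H\varepsilon .
\]

To bound $Q_0$, we use the edge zone $Z=\{Y-r<|x|<Y\}$, on which $P\lesssim r$. For all $t\in\TT$ we have $h(\cdot,t)\lesssim r+\rho(t)$ on $Z$. This follows from Lemma \ref{lem:persist}(b) if $\rho(t)\le H/K$, and from part (a) otherwise. By \eqref{eq:CS}, \eqref{eq:moments} and $\zeta\le r$,
\[
\frac1r\int_Z|Q|\dx\lesssim r^{-1/2}\int_\TT(r+\rho)^{n/2}D(I)^{1/2}\dt\lesssim r^\nu a .
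\]
Averaging \eqref{eq:Q} over $Z$ yields $|Q_0|\lesssim\delta$. Thus $Q=2X'P+O(\delta)$ on $(-Y,Y)$. The integral in the statement equals $\frac12\int\Gamma Q$, which is $O(\lambda H\delta)$ by \eqref{eq:Gamma}.
\end{proof}

\subsection{One time step}
\begin{Lemma}\label{lem:step}
We have
\[
\Big|\int_\TT\int\xi J\dx\dt\Big|\lesssim\ell^{-1/2}\Big(\lambda\tau\zeta^{1+\nu}+\int_\TT\Theta\dt\Big).
\]
\end{Lemma}
\begin{proof}
Lemma \ref{lem:net}, \eqref{eq:holder} and \eqref{eq:sums} give
\[
\sum_{I\text{ slow}}\Big|\int_\TT\int\Gamma_IJ\dx\dt\Big|\lesssim\lambda\ell^{1-\nu/2}\zeta^{1+\nu}=\lambda\tau\ell^{-1/2}\zeta^{1+\nu}.
\]
In view of \eqref{eq:moments} and $1+\frac n2\le2$, it suffices to prove for each $t\in\TT$ that
\begin{equation}\label{eq:instant}
\Big|\int\xi J\dx-\sum_{I\text{ slow}}\xi(X_I)\int\Gamma_IJ\dx\Big|
\lesssim\ell^{-1/2}\big(\Theta+\rho\,\zeta^\nu+\rho^{1+n/2}\zeta^{-1/2}\big).
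\end{equation}
Below, $h$, $J$, $D$, $d$ and $\rho$ are evaluated at time $t$. For a slow droplet put $\mathcal R_I=H_Ir_I^{-1/2}(r_I+\rho)^{n/2}\ge H_I$. Since $r_I\ge\zeta$, \eqref{eq:holder} and \eqref{eq:sums} give
\[
\sum_{I\text{ slow}}\mathcal R_I^2\lesssim\ell\big(\zeta^{2\nu}+\rho^n/\zeta\big).
\]
Hence errors of size $\mathcal R_ID(V_I)^{1/2}$ are admissible in \eqref{eq:instant}, provided that each point lies in at most two of the sets $V_I$.

\emph{Step 1: slow droplets with $\rho>H_I/K$.} Here $h\lesssim\rho$ on $I$ by Lemma \ref{lem:persist}(a). By \eqref{eq:CS} and \eqref{eq:Gamma} we get $|\int\Gamma_IJ|\lesssim\mathcal R_ID(I)^{1/2}$.

If $t$ is not regular, all slow droplets are of this kind, and $|\int\xi J|\lesssim\rho^\nu d$ by \eqref{eq:irregular} and \eqref{eq:crude}. Then \eqref{eq:instant} is proved. So let $t$ be regular. By Lemma \ref{lem:force} we may replace $\int\xi J$ by $\sum\xi(X_{I'})S_{I'}$, where $I'$ runs over the droplets at time $t$.

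\emph{Step 2: slow droplets with $\rho\le H_I/K$.} Each of them has a continuation $I'$, with $X_{I'}\in I^0$. Different droplets therefore have different continuations. We drop the index $I$ and put $r'=r+\rho$. We have $S_{I'}=\int\gamma J$, where $\gamma=1-\beta(H_{I'}/h)^{n-1}$ on $I'$ and $\gamma=0$ elsewhere.

The set $\{P>Nr'\}$ lies in $I\cap I'$. On it $h\approx P$ and $|\gamma-\Gamma|\lesssim(H/P)^{n-1}r'/P$, by Lemma \ref{lem:persist}(b). Hence
\[
\int_{\{P>Nr'\}}h^n(\gamma-\Gamma)^2\dx\lesssim H^{2n-2}r'^2\int_{\{P>Nr'\}}P^{-n}\dx\lesssim H^{2n-2}r'^{\,3-n}.
\]
The rest of $I\cup I'$ has measure $O(r')$, and $h\lesssim r'$ on it. The integral of $h^n\gamma^2$ over this set is $O(H^{2n-2}r'^{\,3-n})$, and that of $h^n\Gamma^2$ is $O(H^2r'^n/r)$. As $n\le2$ and $r\le r'\le H$,
\[
H^{2n-2}r'^{\,3-n}\le H^2r'^{\,n-1}\le H^2r'^n/r=\mathcal R^2 .
\]
Moreover $|\xi(X_{I'})-\xi(X)|\lesssim1/H$. With \eqref{eq:CS} and \eqref{eq:Scrude} we obtain the admissible error
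\[
\Big|\xi(X_{I'})S_{I'}-\xi(X)\int\Gamma J\dx\Big|\lesssim\mathcal R\,D(I\cup I')^{1/2}.
\]

\emph{Step 3: the remaining droplets at time $t$.} Let $I'$ be a droplet with $|X_{I'}|\le\ell$ that did not occur in Step 2. We claim that
\begin{equation}\label{eq:fast}
H_{I'}\le4K(\hat r_{I'}+\rho).
\end{equation}
If not, we apply Lemma \ref{lem:persist} to $I'$ with $t_0=t$. Since $\rho(s)\le\zeta\le H_{I'}/K$, the time $s$ is regular and $I'$ has a continuation $I$ at time $s$. The centre and the height of $I$ differ from those of $I'$ by at most $H_{I'}/100$, as $K$ is large. Hence $|X_I|\le\frac32\ell$ and $I^0\subset I'$. It follows that $r_I\le2\hat r_{I'}\le H_I/K$ and $\rho(t)\le H_I/K$. So $I$ is slow and $I'$ is its continuation at time $t$, a contradiction.

By \eqref{eq:Scrude}, \eqref{eq:fast} and \eqref{eq:holder}, these droplets contribute at most
\[
C\sum_{I'}H_{I'}(\hat r_{I'}+\rho)^\nu D(I')^{1/2}\lesssim d\,(\zeta^\nu+\rho^\nu).
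\]
This completes the proof of \eqref{eq:instant}.
\end{proof}

\subsection{Summation in time}
\begin{proof}[Proof of Theorem \ref{thm:local}]
For $s_0\in(0,\tau)$, consider those steps $[s_0+j\tau,s_0+(j+1)\tau]$, $j\ge0$, that lie in $[0,t_1]$. They leave uncovered a set of measure at most $2\tau$. At every time, \eqref{eq:crude} and \eqref{eq:height} give
\[
\int|\xi J|\dx\lesssim\ell^{-1/2}z\,(\ell^{1/2}+z)^\nu\lesssim\ell^{\nu/2}+\ell^{-1/2}z^{1+\nu}.
\]
We use this on the uncovered set, noting that $\tau\ell^{\nu/2}=\ell^{3/2}$. On the steps we use Lemma \ref{lem:step}. Averaging over $s_0$ yields
\[
\Big|\int_0^{t_1}\!\!\int\xi J\dx\dt\Big|\lesssim\ell^{3/2}+\ell^{-1/2}\int_0^T\Theta\dt+\lambda\ell^{-1/2}\int_0^{(T-\tau)_+}\zeta(s)^{1+\nu}\,\mathrm{d}s .
\]
Since $2p>1+\nu$, this implies \eqref{eq:local}.
\end{proof}

\section{Coarsening Bound}
We apply Theorem \ref{thm:local} to a decreasing sequence of windows. The estimate on each scale supplies the mass bound \eqref{eq:mass} on the next one.

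\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar E=(\frac1T\int_0^TE^\theta\dt)^{1/\theta}$. Since $\theta>\frac{n+1}{3-n}$, we can fix $p\in(\frac{n+1}4,\frac45]$ with $p/\theta<1-p$. Let $N_0$ be a large constant, and set
\[
\ell_*=(N_*T)^{2/5},\qquad N_*=N_0\ \text{ if }n<2,\qquad N_*=N_0(\log T)^5\ \text{ if }n=2 .
\]
We have to show that $\bar E\ge c\,\ell_*^{-1/2}$, so we may assume $\bar E\le\ell_*^{-1/2}$. Constants now depend on $n,U,\bar h,\theta$, but not on $N_0$.

\emph{Step 1: dissipation.} As $E$ is nonincreasing, $E(t)\le\bar E\,(T/t)^{1/\theta}$. H\"older's inequality on the intervals $(2^{-i}T,2^{1-i}T)$ gives
\begin{equation}\label{eq:hardy}
\int_0^T(-E')^p\dt\le\sum_{i\ge1}(2^{-i}T)^{1-p}\big(2^{i/\theta}\bar E\big)^p\lesssim T^{1-p}\bar E^p .
\end{equation}
The function $\tilde E(t)=\frac1\tau\int_t^{t+\tau}E$ is also nonincreasing, and $\tilde E\le E$. It therefore satisfies the same bound on $(0,T-\tau)$.

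\emph{Step 2: choice of the centre.} Fix $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$, $\eta=1$ on $[-\frac14,\frac14]$ and $\int\eta=1$. For $x_0\in[0,\Lambda)$ and $j\ge1$ let
\[
\ell_j=16^{j-1}\ell_*,\qquad\Omega_j=(x_0-4\ell_j,x_0+4\ell_j),\qquad
m_j(t)=\frac1{\ell_j}\int h(x,t)\,\eta\Big(\frac{x-x_0}{\ell_j}\Big)\dx .
\]
By \eqref{eq:model} we have $m_j'=\ell_j^{-2}\int\eta'((x-x_0)/\ell_j)J\dx$. Put $A=32\bar h$. Let $\varepsilon_j(x_0)$ be the sum of $|m_j(0)-\bar h|$ and $2\|\eta\|_{C^2}$ times the right-hand side of \eqref{eq:local} for the window $\Omega_j$. For large $T$ all $\ell_j$ exceed $\ell_0$, and Theorem \ref{thm:local} gives the implication
\begin{equation}\label{eq:implication}
\sup_{t\le T}\int_{\Omega_j}h\dx\le A\ell_j\quad\Longrightarrow\quad\sup_{t\le T}|m_j(t)-\bar h|\le\varepsilon_j(x_0).
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $x_0$, and write $\ell=\ell_j$. Integration by parts gives $\langle|m_j(0)-\bar h|\rangle\lesssim L_0/\ell$. By \eqref{eq:diss} and \eqref{eq:E},
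\[
\langle z^2\rangle=-8\ell^3E',\qquad\langle\tilde z^2\rangle=-8\ell^3\tilde E'\ \ (t<T-\tau),\qquad\langle w\rangle\lesssim E .
\]
Jensen's inequality and \eqref{eq:hardy} now yield
\[
\langle\varepsilon_j\rangle\lesssim\frac{L_0}\ell+\frac1{\ell^{1/2}}
+\frac T{\ell^{5/2}}\Big[\lambda+\lambda\Big(\frac{\ell^3\bar E}T\Big)^p+\bar E(\log\ell)^k\Big].
\]
Since $3p<\frac52$, the sum over $j$ is bounded by a multiple of the right-hand side at $\ell=\ell_*$. There $T\ell_*^{-5/2}=1/N_*$ and $\ell_*^3\bar E/T\le N_*$. For large $T$ we have $\ell_*\le T$, so that $\lambda N_*^{p-1}\le N_0^{-1/5}$. Hence
\[
\Big\langle\sum_j\varepsilon_j\Big\rangle\lesssim\frac{L_0}{\ell_*}+\frac{(\log\ell_*)^k}{\ell_*^{1/2}}+N_0^{-1/5}.
\]
Let $\delta_0=(\bar h-1)/4$. We choose first $N_0$ and then the constant in $T\ge C(1+L_0)^{5/2}$ so large that this average is at most $\delta_0/2$. Then $\sum_j\varepsilon_j(x_0)\le\delta_0$ on a set of centres of measure at least $\Lambda/2$. Fix such a centre.

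\emph{Step 3: induction over the scales.} If $\ell_j\ge\Lambda$, periodicity gives $\int_{\Omega_j}h\le9\bar h\ell_j$, so the premise of \eqref{eq:implication} holds. If the premise holds for $j+1$, then $m_{j+1}\le2\bar h$ on $[0,T]$. Therefore $\int_{\Omega_j}h\le\ell_{j+1}m_{j+1}\le A\ell_j$, and the premise holds for $j$. We conclude that
\begin{equation}\label{eq:final}
m_1(T)\ge\bar h-\delta_0 .
\end{equation}

\emph{Step 4: energy.} This step is an elementary local form of the interpolation inequalities in \cite{KO,ORS}. Let $V=(x_0-\ell_*,x_0+\ell_*)$ and $b_*=(1+\bar h)/2$. At time $T$, put $\mathcal E=\int_V(\frac12h_x^2+U(h))\dx$. By \eqref{eq:final} we have $\int_V(h-b_*)_+\ge\delta_0\ell_*$.

The set $V\cap\{h>b_*\}$ has measure at most $\mathcal E/U(b_*)$. If it is all of $V$, then $\mathcal E\gtrsim\ell_*$. Otherwise $\mathcal E\ge\int_V|h_x|\sqrt{2U(h)}\gtrsim\sup_V(h-b_*)$, and so $\delta_0\ell_*\lesssim\mathcal E^2$. In both cases $\mathcal E\gtrsim\ell_*^{1/2}$. This holds for at least half of all centres, and $\langle\mathcal E\rangle=2\ell_*E(T)$. Hence
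\[
\bar E\ge E(T)\gtrsim\ell_*^{-1/2}=(N_*T)^{-1/5}.\qedhere
\]
\end{proof}

\section{Conclusion}
Theorem \ref{thm:main} extends the one-dimensional coarsening bound of \cite{ORS} from the linear mobility to all $1<n<2$ and, up to a logarithm, to Navier slip. In this range the energy balance alone leaves room for faster coarsening by migration. The force balance on clusters of droplets and the approximate symmetry of each droplet exclude it. The logarithm at $n=2$ comes only from the first bound in \eqref{eq:Gamma}. For $n>2$ that bound loses a power of the droplet height, so our argument does not give the predicted exponent. That range, and superlinear mobilities on two-dimensional substrates, remain open.

\end{document}
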